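\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{prop}{section}

\newcommand\B{{\mathcal B}}
\newcommand\G{{\mathcal G}}
\newcommand\Iw{{\mathcal I}}
\newcommand\T{{\mathcal T}}
\newcommand\U{{\mathcal U}}
\newcommand\OO{{\mathcal O}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\veps{\varepsilon}
\newcommand\hh{\mathsf{h}}
\newcommand\ad{\mathrm{ad}}
\newcommand\aff{\mathrm{aff}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Total Positivity and Tropical $R$ for Loop Groups of All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
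We call a rational loop in a simple algebraic group totally nonnegative if its singular points and the zeros of its generalized principal minors stay on prescribed real half-lines under multiplication by Lusztig's positive monoid.
We prove that such a loop factorizes uniquely into positive Chevalley generators and loops with one singular point, called whirls.
There is one family of whirls for each node of the Dynkin diagram, parametrized by the positive part of an affine Schubert cell.
Refactorization yields a tropical $R$ satisfying the Yang-Baxter equation for every pair of nodes.
The limits of totally nonnegative loops are classified by a product formula of Edrei-Thoma type.
The proofs are uniform in the Lie type.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the generators of total positivity in the loop group of an arbitrary simple algebraic group.
The motivation is the matrix $M(x,z)$ by which Kuniba, Okado, Takagi and Yamada \cite{KOTY} realized a geometric crystal \cite{BK} of type $D^{(1)}_n$.
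That matrix is triangular at $z=0$ and degenerates at one value of the spectral parameter $z$, fixed by the level of $x$.
The tropical $R$ is obtained by refactorizing a product of two such matrices.
One wants to know where these matrices come from, what replaces them for other types and nodes, and which loops are their products.
We answer the three questions together.

Let us first look at $A^{(1)}_1$. For positive $a,b,c$ put
\[
x_1(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
x_0(a)=\begin{pmatrix}1&0\\az&1\end{pmatrix},\quad
M(b,c)=\begin{pmatrix}1&b\\cz&1\end{pmatrix}.
\]
The first two are the Chevalley generators.
The third is a whirl of level $\ell=bc$, and degenerates at $z=1/\ell$.
The tropical $R$ is the solution
\[
(b_1',b_2')=\frac{b_1+b_2}{c_1+c_2}\,(c_2,c_1),\qquad
(c_1',c_2')=\frac{c_1+c_2}{b_1+b_2}\,(b_2,b_1)
\]
of $M(b_1,c_1)M(b_2,c_2)=M(b_1',c_1')M(b_2',c_2')$, which exchanges the levels.
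In any product of the three kinds of matrices, the upper left entry has only negative zeros and the determinant has only positive zeros.
It is this property that we carry over to other groups.

Let $G$ be simple and simply connected, with Dynkin diagram $I$.
Choose signs $\veps_j=\pm1$ $(j\in I)$ that are opposite at adjacent nodes, and set
\[
\Sigma_j=\{z\in\R\mid \veps_jz<0\}.
\]
Let $\U$ be Lusztig's monoid, generated by $x_i(a)$ with $a\ge0$ and $i\in I\cup\{0\}$.
A rational loop $X$ has two families of polynomials attached to it (section \ref{subsec:minors}).
The generalized principal minors $A_j(X)$ play the role of the upper left entry.
The polynomials $P_j(X)$ record the singular points and play the role of the determinant.
We say that $X$ is {\em totally nonnegative} if the zeros of $P_j(X)$ lie in $-\Sigma_j$, and those of $A_j(gXg')$ lie in $\Sigma_j$, for all $j\in I$ and $g,g'\in\U$.
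A {\em whirl} of node $j$ and level $\ell$ is a totally nonnegative loop with $P_j=1-\ell z$ and $P_k=1$ for $k\ne j$, whose Bruhat position at $z=\infty$ has length zero.
Denote the set of them by $\B_j(\ell)$. Here $\veps_j\ell>0$.

\begin{theorem}\label{th:main}
\begin{itemize}
\item[(i)] The totally nonnegative rational loops form a monoid containing $\U$, and each $P_j$ is multiplicative on it.
\item[(ii)] For $\veps_j\ell>0$, the set $\B_j(\ell)$ is in bijection with a cell of $\U$ of dimension $\langle2\rho,\varpi_j^\vee\rangle$.
\item[(iii)] Let $X$ be totally nonnegative. List the linear factors of all the $P_j(X)$ in any order, the $k$-th being a factor $1-\ell_kz$ of $P_{j_k}(X)$. Then there is a unique factorization
\[
X=M_1\cdots M_L\,g,\qquad M_k\in\B_{j_k}(\ell_k),\quad g\in\U.
\]
\end{itemize}
\end{theorem}

Changing the order in (iii) gives the tropical $R$ for any two nodes (Corollary \ref{cor:R}).
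Total nonnegativity can be decided by a finite test (Corollary \ref{cor:test}).
Our second result describes the closure of the monoid in the coefficientwise topology of $G(\R[[z]])$.
Let $\chi$ be the additive character with $\chi(x_i(a))=a$ for all $i$, and let $\hh$ be the Coxeter number.

\begin{theorem}\label{th:ET}
A formal loop $X$ is a limit of totally nonnegative rational loops if and only if
\begin{equation}\label{eq:ET}
X=(M_1M_2M_3\cdots)\,E .
\end{equation}
Here $M_k\in\B_{j_k}(\ell_k)$ is a finite or infinite sequence with $|\ell_1|\ge|\ell_2|\ge\cdots$ and $\sum_k\chi(M_k)<\infty$, and $E$ belongs to the closure $\overline{\U}$ of $\U$.
In this case $\sum_k|\ell_k|^{1/\hh}<\infty$, the loop $E$ is entire, and $\mathrm{Ad}\,X$ is meromorphic on $\C$ with poles only at the points $1/\ell_k$.
The multiset $\{(j_k,\ell_k)\}$ is determined by $X$. Once it is ordered, so are all the factors.
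\end{theorem}

For constant matrices the factorization of totally nonnegative elements is due to Whitney and Loewner \cite{Wh,Lo}, and Lusztig \cite{L1,L2} extended the theory to reductive and Kac-Moody groups.
The scalar prototype of Theorem \ref{th:ET} is the classification of totally positive sequences \cite{ASW,E,T}.
The closest earlier work is that of Lam and Pylyavskyy \cite{LP}, from which we borrow the word whirl.
For $GL_n$ they factorized a totally nonnegative unipotent loop into curls, a doubly entire part and whirls.
Their definition uses all minors of a periodic matrix, so it is tied to the vector representation.
Ours does not coincide with it even in type $A$, since it admits a family of generators for every node and not only for the two end nodes.
We know of no earlier factorization theorem of this kind for general $G$.

Geometric crystals on Schubert cells of the kind in Theorem \ref{th:main} (ii) were proposed in \cite{KNO1}; see \cite{Dec} for recent work on cominuscule nodes.
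Explicit tropical $R$ maps were obtained for type $A$ in \cite{Y,Fr}, for $D^{(1)}_n$ in \cite{KOTY}, and for the first node of several further types in \cite{KNO2}.
The derivation of the Yang-Baxter equation from uniqueness of factorization follows \cite{KOTY}.

Our method uses the zeros of $A_j$ and certain residues at them as coordinates.
These are the coordinates on monopole spaces and their slices from \cite{FKMM,GKLO,BFN}.
Their relation with loop groups and Hankel determinants is studied in \cite{FKR}.
The point here is that adjacent nodes have their zeros on opposite half-lines, as in a Nikishin system \cite{N}.
A determinantal identity then prevents the zeros from colliding.
This identifies Lusztig's cells with an explicit region of spectral data (Theorem \ref{th:Stieltjes}), which extends Stieltjes' theorem on finite continued fractions to any $G$.
Singular points are then inserted by multiplying the residues by positive numbers (Theorem \ref{th:product}).

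Let us state the limits of the results.
Twisted loop groups are not treated.
The tropical $R$ is constructed as a bijection of positive parts; we give no subtraction-free formula and no comparison of coordinates with \cite{KOTY}.
Theorem \ref{th:ET} classifies limits of rational loops.
We do not prove that every transcendental loop with real-rooted minors is such a limit.

The paper is organized as follows.
Section \ref{sec:loops} contains the definitions and a uniqueness lemma.
In section \ref{sec:spectral} we realize the loops in regular position by spectral data and multiply them.
Theorem \ref{th:main} and the tropical $R$ are obtained in section \ref{sec:R}, and Theorem \ref{th:ET} in section \ref{sec:ET}.
The one direct calculation that we need is in appendix \ref{sec:app}.

\section{Totally nonnegative loops}\label{sec:loops}

\subsection{Loops and minors}\label{subsec:minors}
Fix a pinning of $G$, with maximal torus $T$, Borel subgroups $B=TU$ and $B^-=TU^-$, and Chevalley generators $e_i,f_i$.
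We use the resulting split real structure.
Put $x_i(a)=\exp(ae_i)$, $y_i(a)=\exp(af_i)$ and $a_{kj}=\langle\alpha_j,\alpha_k^\vee\rangle$.
Let $V_j$ be the module with highest weight $\varpi_j$, let $v_j$ be a highest vector, and let $v_j^*$ be the corresponding coordinate functional.
Let $\theta$ be the highest root and $f_\theta$ a nonzero real root vector for $-\theta$.
Its sign will be fixed in appendix \ref{sec:app}.
Set $e_0=zf_\theta$ and $x_0(a)=\exp(ae_0)$.

A {\em loop} is an element of the group
\[
\G=\{X\in G(\R[[z]])\mid X(0)\in U\}.
\]
We identify $\G$ with its image in the adjoint group $G_\ad$.
For $i\in I$ let $\chi_i(X)$ be the $\alpha_i$-coordinate of $X(0)$.
Writing $X=X(0)(1+zY+\cdots)$, let $\chi_0(X)$ be the coefficient of $f_\theta$ in $Y$.
These are homomorphisms $\G\to\R$ with $\chi_i(x_k(a))=\delta_{ik}a$, and $\chi$ is their sum.

A loop $X$ is {\em rational} if it belongs to $G_\ad(\R(z))$.
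Let $\OO_a$ be the ring of formal power series at $a$.
For each $a\in\C$ there is a unique dominant coweight $\lambda_a$, the {\em type} of $X$ at $a$, such that
\begin{equation}\label{eq:Cartan}
X\in G_\ad(\OO_a)\,(z-a)^{-\lambda_a}\,G_\ad(\OO_a).
\end{equation}
Define power series with constant term $1$ by
\[
c_j=\prod_a(1-z/a)^{\langle\varpi_j,\lambda_a\rangle},\qquad
P_j=\prod_a(1-z/a)^{\langle\alpha_j,\lambda_a\rangle}=\prod_kc_k^{a_{kj}} .
\]
We write $P=P(X)=(P_j)_{j\in I}$ and $\lambda(P)=\sum_j(\deg P_j)\varpi_j^\vee$.

Put $X_j=c_jX|_{V_j}$.
Near $a$ the middle factor of \eqref{eq:Cartan}, multiplied by $c_j$, acts on the weight $\nu$ by a unit times $(z-a)^{\langle\varpi_j-\nu,\lambda_a\rangle}$.
Hence $X_j$ is a polynomial matrix, and $X_j(a)\neq0$ for all $a$.
Its generalized minors
\[
\begin{pmatrix}A_j&B_j\\C_j&D_j\end{pmatrix}=
\begin{pmatrix}v_j^*X_jv_j&v_j^*X_jf_jv_j\\ v_j^*e_jX_jv_j&v_j^*e_jX_jf_jv_j\end{pmatrix}
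\]
satisfy $A_j(0)=1$ and $C_j(0)=0$.
The identity \cite[Theorem 1.17]{FZ} becomes
\begin{equation}\label{eq:det}
A_jD_j-B_jC_j=P_j\Pi_j,\qquad \Pi_j=\prod_{k\ne j}A_k^{-a_{kj}}.
\end{equation}
Every loop has a Gauss decomposition $X=n_-hn_+$ with $n_-(0)=h(0)=1$.
For rational $X$ the $\alpha_j$-coordinates of $n_+$ and $n_-$ are $B_j/A_j$ and $C_j/A_j$, and
\begin{equation}\label{eq:h}
\varpi_j(h)=A_j/c_j,\qquad \alpha_j(h)=A_j^2/(P_j\Pi_j).
\end{equation}

The following lemma identifies the normalization $c_j$ in products and limits.

\begin{lemma}\label{lem:normal}
Let $X\in\G$ and $\tilde c_j\in1+z\R[[z]]$.
Suppose that $\tilde X_j=\tilde c_jX|_{V_j}$ and $\tilde P_j=\prod_k\tilde c_k^{\,a_{kj}}$ are polynomial, and that $\tilde P_j$ and $v_j^*\tilde X_jv_j$ have no common zero, for all $j$.
Then $X$ is rational and $\tilde c_j=c_j$.
\end{lemma}
\begin{proof}
Conjugation by $\tilde X_j$ gives $\mathrm{Ad}\,X$, so $X$ is rational.
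Since $X_j$ has no zero, $b_j=\tilde c_j/c_j$ is a polynomial.
At a point $a$ put $\beta=\sum_k(\ord_ab_k)\alpha_k^\vee$.
Then $\ord_a\tilde P_j=\langle\alpha_j,\lambda_a+\beta\rangle$.
If $\beta\ne0$, then $(\beta,\lambda_a+\beta)>0$ for an invariant inner product.
So some $j$ has both $b_j(a)=0$ and $\tilde P_j(a)=0$, against the hypothesis.
\end{proof}

\subsection{Position at infinity}
Let $\Iw\subset G_\ad(\C[[z^{-1}]])$ be the inverse image of $B^-$.
Let $\widetilde W=\Omega\ltimes W_\aff$ be the extended affine Weyl group, where $\Omega$ consists of the elements of length zero.
Write $t_\mu$ for the class of $z^\mu$, and $Q^\vee$ for the coroot lattice.
The {\em position} $\pos X\in\widetilde W$ of a rational loop is defined by $X\in\Iw\,(\pos X)\,\Iw$.
We call a product in $\widetilde W$ {\em reduced} if the lengths add.
We shall use the following standard facts; see \cite{IM,L1,L2} for (a) and (b).

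\begin{itemize}
\item[(a)] If $(\pos X)(\pos X')$ is reduced, it equals $\pos(XX')$, and the coset $X\Iw$ is determined by $XX'\Iw$ and $\pos X$.
\item[(b)] We have $\pos x_i(a)=s_i$ for $a\ne0$. For a reduced word $v=s_{i_1}\cdots s_{i_m}$, the cell $\U^v=\{x_{i_1}(a_1)\cdots x_{i_m}(a_m)\mid a_k>0\}$ depends only on $v$, and $\U=\bigsqcup_{v\in W_\aff}\U^v$.
\item[(c)] The class of $\pos X$ in $\widetilde W/W_\aff$ is that of $t_{-\lambda(P(X))}$, because the local classes of a rational loop add up to zero.
\item[(d)] For dominant $\mu$ we have $\len t_\mu=\langle2\rho,\mu\rangle$, and $t_\mu s_i$ is reduced for $i\in I$. Also $t_{\theta^\vee}=s_\theta s_0$. Moreover $\pos X=t_\mu$ if and only if
\begin{equation}\label{eq:regular}
n_-\text{ is regular at }\infty,\qquad h\in z^\mu T_\ad(\C[[z^{-1}]]),\qquad n_+(\infty)=1 .
\end{equation}
This follows from the triangular decomposition of $\Iw$.
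\end{itemize}

We say that $X$ is in {\em regular position} if $\pos X=t_\mu$ with $\mu$ dominant.
In this case \eqref{eq:h} gives
\begin{equation}\label{eq:deg}
\deg A_j=d_j:=\langle\varpi_j,\mu+\lambda(P)\rangle .
\end{equation}

\begin{lemma}\label{lem:unique}
Let $XX'=YY'$ be products of rational loops.
Suppose $P(X)=P(Y)$, $P(X')=P(Y')$ and $P(XX')=P(X)P(X')$.
Suppose also $\pos X=\pos Y$ and $\pos X'=\pos Y'$, with reduced product.
Then $X=Y$.
\end{lemma}
\begin{proof}
At each $a\in\C$ the type of $XX'$ is the sum of the types of the factors.
The convolution map of the affine Grassmannian is bijective over the orbit of this sum, so $X^{-1}Y\in G_\ad(\OO_a)$.
By (a) we have $X^{-1}Y\in\Iw$.
Thus $X^{-1}Y$ is regular on $\mathbb P^1$, and is a constant in $U\cap B^-=\{1\}$.
\end{proof}

In the same way, a rational loop with $P=1$ and position in $\Omega$ is equal to $1$.

\begin{lemma}\label{lem:extend}
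For $v\in\widetilde W$ there are $w,w'\in W_\aff$ and a dominant $\mu$ such that $t_\mu=wvw'$ is reduced.
\end{lemma}
\begin{proof}
Let $p$ be an interior point of the base alcove, so that $\len v$ is the number of walls between $p$ and $vp$.
Choose $u\in W$ such that $vp-p$ lies in the image $K$ of the closed dominant chamber under $u$.
Take $\nu\in Q^\vee$ deep in $K$ and put $w^{-1}=t_{-\nu}u$.
Take $\mu$ in the class of $v$ with $u\mu-\nu$ deep in $K$.
Each step of the broken line through $w^{-1}p,\ p,\ vp,\ w^{-1}t_\mu p$ lies in $K$, so no wall is crossed twice.
Set $w'=v^{-1}w^{-1}t_\mu$.
\end{proof}

\subsection{Definition}
A tuple $P$ of real polynomials is {\em admissible} if $P_j(0)=1$ and all zeros of $P_j$ lie in $-\Sigma_j$.

\begin{definition}
A rational loop $X$ is {\em totally nonnegative} if $P(X)$ is admissible and all zeros of $A_j(gXg')$ lie in $\Sigma_j$, for $j\in I$ and $g,g'\in\U$.
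It is a {\em whirl} if in addition $\lambda(P(X))$ is a fundamental coweight and $\pos X\in\Omega$.
\end{definition}

Multiplication by $\U$ on either side preserves total nonnegativity and does not change $P$.
Adjacent nodes have opposite half-lines.
Hence, whenever $P$ is admissible and the zeros of each $A_k$ lie in $\Sigma_k$,
\begin{equation}\label{eq:pos}
P_j>0\quad\text{and}\quad\Pi_j>0\quad\text{on }\Sigma_j .
\end{equation}

\begin{lemma}\label{lem:closed}
Take a sequence of totally nonnegative loops whose polynomials $X_j$ and $P_j$ have bounded degrees and converge.
Then the sequence converges in $\G$ to a totally nonnegative loop, whose $X_j$ and $P_j$ are the limits.
\end{lemma}
\begin{proof}
The $c_j$ converge since they are determined by $P$.
All the polynomials $P_j$ and $A_j$ in the definition have constant term $1$, so the conditions on their zeros pass to the limit.
Now apply Lemma \ref{lem:normal}.
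\end{proof}

\section{Realization by spectral data}\label{sec:spectral}

\subsection{Coordinates}
Throughout this section $P$ is admissible, $\mu$ is dominant, and $\mu+\lambda(P)\in Q^\vee$.
A dot denotes $d/dz$.

\begin{definition}
Let $\T(P,\mu)$ be the set of rational loops $X$ with $P(X)=P$ and $\pos X=t_\mu$ that satisfy the following for all $j$.
The zeros $w$ of $A_j$ are simple and lie in $\Sigma_j$, and the residues $r_{j,w}=B_j(w)/\dot A_j(w)$ have the sign $\veps_j$.
The zeros and residues are the {\em spectral data} of $X$.
\end{definition}

By \eqref{eq:det}, the residue of $C_j/A_j$ at $w$ is
\begin{equation}\label{eq:rminus}
r^-_{j,w}=-\frac{P_j(w)\Pi_j(w)}{r_{j,w}\,\dot A_j(w)^2}.
\end{equation}

\begin{prop}\label{pr:coord}
Choose, for each $j$, any $d_j$ distinct points $w\in\Sigma_j$ and numbers $r_{j,w}$ of sign $\veps_j$.
These are the spectral data of exactly one $X\in\T(P,\mu)$, which depends continuously on them.
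The factor $n_+$ depends only on the $w$ and $r_{j,w}$, and the factor $n_-$ only on the $w$ and $r^-_{j,w}$.
Moreover $n_+$ remains continuous when residues tend to zero.
\end{prop}

Thus $\T(P,\mu)$ is homeomorphic to a real vector space of dimension $2\sum_jd_j$.

\begin{proof}
For $a\in\C$ let $J=J_a$ be the set of $j$ with $A_j(a)=0$.
Its elements have the same sign $\veps_j$, so no two of them are adjacent.
Also $P_j(a)\ne0$ for $j\in J$.
We first show that $X\in\T(P,\mu)$ satisfies
\begin{equation}\label{eq:polar}
n_+\in\prod_{j\in J}x_j\Bigl(\frac{r_{j,a}}{z-a}\Bigr)\,U(\OO_a),\qquad
n_-\in U^-(\OO_a)\prod_{j\in J}y_j\Bigl(\frac{r^-_{j,a}}{z-a}\Bigr).
\end{equation}

Write $X=\gamma\,(z-a)^{-\lambda_a}\gamma'$ as in \eqref{eq:Cartan}.
Up to a scalar, $X_k(a)=\gamma(a)\pi_k\gamma'(a)$, where $\pi_k$ projects $V_k$ onto its top $\lambda_a$-eigenspace.
If $\langle\alpha_k,\lambda_a\rangle>0$, this eigenspace is $\C v_k$ and $A_k(a)\ne0$, so $v_k^*\gamma(a)v_k\neq0$.
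Hence $\gamma(a)$ lies in the product of $U^-$ and the standard parabolic subgroup attached to $\lambda_a$.
It follows that $v_k^*X_k(a)\ne0$ for every $k$.

These covectors are therefore the Pl\"ucker coordinates of the value at $a$ of the curve $z\mapsto B^-n_+(z)$ in $B^-\backslash G$.
For $k\notin J$ they do not vanish on $v_k$.
Let $L_JU^J$ be the standard parabolic subgroup of $J$.
Near $a$ the curve thus stays in the open set $B^-\backslash B^-L_JU^J\cong(B^-\backslash B^-L_J)\times U^J$.
So $n_+=\prod_{j\in J}x_j(B_j/A_j)\cdot u$ with $u\in U^J(\OO_a)$.
This proves the first half of \eqref{eq:polar}.
The second is proved in the same way with the vectors $X_kv_k$.

Next, the conditions \eqref{eq:polar} for all $a$, together with $n_+(\infty)=1$, have a unique rational solution $n_+$.
Indeed, filter $U$ by the height of roots.
Each graded piece is a vector group and is central in the corresponding quotient.
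At each step one has to find a rational function that vanishes at $\infty$ and has given principal parts.
The solution is real by uniqueness.

To see the continuity, surround the points $a$ by small disjoint discs.
For nearby data, use on each disc the product of the commuting factors $x_j(r_{j,w}/(z-w))$ with $w$ in that disc.
Each step is then a Cauchy integral over the boundary circles.
This allows zero residues as well.
In the same way there is a unique $n_-$ that satisfies \eqref{eq:polar}, is regular at $\infty$, and has $n_-(0)=1$.
Since $h$ is given by \eqref{eq:h}, the loop $X$ is determined by its spectral data.

Conversely, given the data, define $n_\pm$ and $h$ in this way, using \eqref{eq:rminus}, and put $X=n_-hn_+$.
Then $X\in\G$, and \eqref{eq:regular} holds.
It remains to check that the type of $X$ at $a$ is $\lambda_a:=\sum_k(\ord_aP_k)\varpi_k^\vee$.
Write
\[
h=h_0\,(z-a)^{-\lambda_a}\prod_{j\in J}(z-a)^{\alpha_j^\vee},\qquad h_0\in T_\ad(\OO_a).
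\]
The factor $(z-a)^{-\lambda_a}$ centralizes $L_J$.
After moving $h_0$ to the left, the contribution of $j\in J$ is the image of
\[
\begin{pmatrix}z-a&r_{j,a}\\ \kappa r^-_{j,a}&(1+\kappa\, r_{j,a}r^-_{j,a})/(z-a)\end{pmatrix}\in SL_2,
\qquad \kappa=\alpha_j(h_0).
\]
By \eqref{eq:h} we have $\kappa(a)=\dot A_j(a)^2/(P_j\Pi_j)(a)$.
So this matrix is regular at $a$ by \eqref{eq:rminus}.
\end{proof}

We need a closed form of the positivity condition.
Call $X$ {\em weakly positive} if, for all $j$, the zeros of $A_j$ lie in $\Sigma_j$ and $\mathrm{Im}(\veps_jB_j/A_j)\le0$ on the upper half-plane.
This passes to limits when $A_j$ and $B_j$ converge with bounded degrees.

\begin{lemma}\label{lem:weak}
Let $P(X)=P$ and $\pos X=t_\mu$.
Then $X\in\T(P,\mu)$ if and only if $X$ is weakly positive.
\end{lemma}
\begin{proof}
If $X\in\T(P,\mu)$, then $B_j/A_j=\sum_wr_{j,w}/(z-w)$, so $X$ is weakly positive.
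Conversely, weak positivity allows $B_j/A_j$ only simple poles, with residues of sign $\veps_j$.
By \eqref{eq:det} and \eqref{eq:pos}, $B_j$ does not vanish at a zero of $A_j$.
So every zero of $A_j$ is such a pole, and is simple.
\end{proof}

\subsection{Products of Chevalley generators}

\begin{prop}\label{pr:theta}
For one of the two signs of $f_\theta$, the set $\U^{t_{\theta^\vee}}\cap\T(1,\theta^\vee)$ is nonempty.
\end{prop}

The proof is in appendix \ref{sec:app}. We fix this sign from now on.

\begin{theorem}\label{th:Stieltjes}
For every dominant $\mu\in Q^\vee$ we have $\U^{t_\mu}=\T(1,\mu)$.
\end{theorem}
\begin{proof}
We first prove $\U^{t_\mu}\subset\T(1,\mu)$ for $\mu=n\theta^\vee$.
The degrees of the $A_j$ are constant on the cell $\U^{t_\mu}$, so $\T(1,\mu)$ meets it in an open subset.
This subset is closed by Lemma \ref{lem:weak}.
As the cell is connected, it suffices to find one point of it in $\T(1,\mu)$.

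For $n=1$ take a point $g$ as in Proposition \ref{pr:theta}.
Suppose $F$ is such a point for $n$, and consider $F(z)g(\delta z)\in\U^{t_{(n+1)\theta^\vee}}$ for small $\delta>0$.
As $\delta\to0$ it tends to $F(z)g(0)$.
The latter has the same $A_j$ as $F$, and its $B_j/A_j$ differs from that of $F$ by a constant.
So each zero of $A_j(F)$ gives a nearby simple real zero, with a residue of the same sign.

Now put $z=\zeta/\delta$.
Since $n_+(\infty)=1$ for $F$, the covector $v_j^*F(\zeta/\delta)/A_j(F)(\zeta/\delta)$ tends to $v_j^*$, locally uniformly in $\zeta\ne0$.
So each zero $w$ of $A_j(g)$ gives a simple real zero with $\zeta$ near $w$, again with a residue of the same sign.
By \eqref{eq:deg} there are no further zeros.
This completes the induction on $n$.

A reduced word of $t_{\theta^\vee}$ contains every letter, so any word is a subword of a reduced word of some $t_{n\theta^\vee}$.
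Therefore
\begin{equation}\label{eq:dense}
\text{every element of $\U$ lies in the closure of some $\U^{t_{n\theta^\vee}}$.}
\end{equation}
Hence all elements of $\U$ are weakly positive.
Lemma \ref{lem:weak} now gives $\U^{t_\mu}\subset\T(1,\mu)$ for every $\mu$.

Fix a reduced word of $t_\mu$.
It has $\langle2\rho,\mu\rangle=2\sum_jd_j$ letters.
The resulting map from positive parameters to $\T(1,\mu)$ is continuous, and injective by Lemma \ref{lem:unique}.
By Proposition \ref{pr:coord} and invariance of domain, its image is open.
The image is also closed.
Indeed the sum of the parameters is $\chi$, so they stay bounded along a convergent sequence.
None of them can tend to zero, since the limit would then have a position shorter than $t_\mu$.
As $\T(1,\mu)$ is connected, the map is onto.
\end{proof}

\subsection{Product}

\begin{theorem}\label{th:product}
Multiplication is a bijection
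\[
\T(P,\mu)\times\T(P',\mu')\longrightarrow\T(PP',\mu+\mu').
\]
\end{theorem}
\begin{proof}
When $P=P'=1$ this follows from Theorem \ref{th:Stieltjes} and Lemma \ref{lem:unique}, since $t_\mu t_{\mu'}$ is reduced.
We reduce the general case to this one.

Put $d=\mu+\lambda(P)$ and $d'=\mu'+\lambda(P')$.
For $X\in\T(P,\mu)$ let $g\in\T(1,d)$ have the same spectral data as $X$.
For $X'\in\T(P',\mu')$ let $g'\in\T(1,d')$ have the same zeros as $X'$, and the residues $r_{j,w}(X')/P'_j(w)$.
By Proposition \ref{pr:coord} and \eqref{eq:pos}, the maps $X\mapsto g$ and $X'\mapsto g'$ are bijections.
The loops $X$ and $g$ have the same $n_+$.
By \eqref{eq:rminus}, the loops $X'$ and $g'$ have the same $n_-$.

For any rational loop, \eqref{eq:h} gives
\[
v_j^*X_j=A_jv_j^*n_+,\qquad X_jv_j=A_jn_-v_j,\qquad
X_jf_jv_j=n_-\Bigl(\frac{P_j\Pi_j}{A_j}f_jv_j+B_jv_j\Bigr).
\]
Consequently
\[
v_j^*X_j=v_j^*g,\qquad X'_jv_j=g'v_j,\qquad X'_jf_jv_j=P'_j\,g'f_jv_j+\beta_j\,g'v_j .
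\]
Here $\beta_j=(B_j(X')-P'_jB_j(g'))/A_j(g')$ is a polynomial, by the choice of the residues of $g'$.
It follows that
\[
v_j^*X_jX'_jv_j=A_j(gg'),\qquad v_j^*X_jX_j'f_jv_j=P'_jB_j(gg')+\beta_jA_j(gg').
\]

We know that $gg'\in\T(1,d+d')$.
So Lemma \ref{lem:normal} shows that $(XX')_j=X_jX'_j$ and $P(XX')=PP'$.
Thus $XX'\in\T(PP',\mu+\mu')$.
Its spectral data arise from those of $gg'$ by multiplying $r_{j,w}$ by $P'_j(w)$.
This is a bijection $\T(1,d+d')\to\T(PP',\mu+\mu')$.
So the map in the theorem is a composite of three bijections.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $P(X)=P$ and $\pos X=t_\mu$.
Then $X$ is totally nonnegative if and only if $X\in\T(P,\mu)$.
\end{theorem}
\begin{proof}
Let $X\in\T(P,\mu)$.
If $g,g'\in\U^{t_{n\theta^\vee}}$, the zeros of $A_j(gXg')$ lie in $\Sigma_j$ by Theorems \ref{th:Stieltjes} and \ref{th:product}.
By \eqref{eq:dense} the same holds for all $g,g'\in\U$.

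Conversely, let $X$ be totally nonnegative and fix $j$.
Replacing $z$ by $-z$ in the argument if necessary, assume $\veps_j=1$.
Given $w<0$ and $r>0$, take $g\in\T(1,\theta^\vee)\subset\U$ with $w$ among the zeros of $A_j(g)$ and $r_{j,w}=r$.
Keep all zeros fixed and let all the other residues tend to zero.
Then the factor $n_+$ of $g$ tends to $x_j(r/(z-w))$, and
\[
A_j(gX)\longrightarrow A_j(g)\Bigl(A_j(X)+\frac{r}{z-w}\,C_j(X)\Bigr).
\]
The limit is a polynomial with constant term $1$, so its zeros are real.
Put $\phi=C_j(X)/A_j(X)$.
We conclude that $\phi(z)\ne(w-z)/r$ for $\mathrm{Im}\,z>0$.
As $w$ and $r$ vary, this says that $\phi(z)$ avoids the sector
\begin{equation}\label{eq:sector}
\{\zeta\ne0\mid -\pi<\arg\zeta<\arg z-\pi\}.
\end{equation}

Let $w_0<0$ be a zero of $A_j(X)$ of multiplicity $m$.
By \eqref{eq:det} and \eqref{eq:pos} we have $C_j(w_0)\ne0$.
So $\phi\sim\kappa(z-w_0)^{-m}$ with $\kappa$ real and nonzero.
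Suppose $m\ge2$ or $\kappa>0$.
Then $\arg\phi$ tends to $-\pi/2$ along a suitable ray to $w_0$ in the upper half-plane, while $\arg z$ tends to $\pi$.
This puts $\phi(z)$ in \eqref{eq:sector}, which is impossible.
Hence $m=1$ and $\kappa<0$, and \eqref{eq:rminus} gives $r_{j,w_0}>0$.
\end{proof}

\section{Whirls and tropical $R$}\label{sec:R}

\subsection{Removing Chevalley generators}
We pass from regular position to arbitrary position.

\begin{prop}\label{pr:strip}
Let $X$ be totally nonnegative, and let $\pos X=uv$ be reduced with $u\in W_\aff$.
Then $X=gX'$ for a unique $g\in\U^u$ and a totally nonnegative $X'$ of position $v$.
The same holds with left and right interchanged.
\end{prop}
\begin{proof}
Uniqueness is Lemma \ref{lem:unique}.
For existence we may assume $u=s_i$.
By Lemma \ref{lem:extend} choose a reduced product $t_\mu=w\,s_iv\,w'$.
Fix $g\in\U^w$, and let $g'\in\U^{w'}$.
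Then $gXg'\in\T(P,\mu)$ by Theorem \ref{th:criterion}, where $P=P(X)$.
Choose $\nu\in Q^\vee$ with $\nu-\mu$ dominant, and let $g''\in\U^{t_\nu}$.
Using Theorem \ref{th:product} in both orders, we can write
\[
gXg'g''=FY,\qquad F\in\T(1,\nu)=\U^{t_\nu},\quad Y\in\T(P,\mu).
\]

Since $t_\nu=t_\mu t_{\nu-\mu}$ has a reduced word beginning with one for $ws_i$, we have $F=\tilde g\,x_i(a)F'$ with $\tilde g\in\U^w$, $a>0$ and $F'\in\U$.
Lemma \ref{lem:unique} gives $\tilde g=g$.
Thus $Xg'g''=x_i(a)F'Y$.
By fact (a), $x_i(a)\Iw$ is the first step of the minimal gallery from $\Iw$ to $X\Iw$ that begins with $s_i$.
So $a$ depends only on $X$, and $X'=x_i(-a)X$ has position $v$.

The loop $X'g'g''=F'Y$ is totally nonnegative for all $g'$ and $g''$.
Let both tend to $1$ and use Lemma \ref{lem:closed}.
The proof on the right is symmetric.
\end{proof}

\begin{corollary}\label{cor:test}
Let $X$ be a rational loop with $P(X)$ admissible.
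Take a reduced product $t_\mu=w(\pos X)w'$ as in Lemma \ref{lem:extend}, and any one pair $g\in\U^w$, $g'\in\U^{w'}$.
Then $X$ is totally nonnegative if and only if $gXg'\in\T(P(X),\mu)$.
\end{corollary}
\begin{proof}
Necessity is Theorem \ref{th:criterion}.
For sufficiency, apply Proposition \ref{pr:strip} to $gXg'$ on both sides.
By Lemma \ref{lem:unique} the factors removed are $g$ and $g'$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
For admissible $P$ let $\omega(P)\in\Omega$ be the element in the class of $t_{-\lambda(P)}$.
Let $\B(P)$ be the set of totally nonnegative $X$ with $P(X)=P$ and $\pos X=\omega(P)$.
Thus $\B(1)=\{1\}$, and $\B(P)=\B_j(\ell)$ when $P$ consists of the single factor $1-\ell z$ at the node $j$.

If $\mu$ is dominant and $t_\mu=w\,\omega(P)$ with $w\in W_\aff$, then Theorem \ref{th:criterion} and Proposition \ref{pr:strip} show that multiplication is a bijection
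\begin{equation}\label{eq:UB}
\U^w\times\B(P)\longrightarrow\T(P,\mu).
\end{equation}
There is a similar bijection with the factors in the opposite order.

\begin{prop}\label{pr:BB}
Multiplication is a bijection $\B(P)\times\B(P')\to\B(PP')$.
\end{prop}
\begin{proof}
Choose dominant $\mu,\mu'$ with $t_\mu=w\,\omega(P)$ and $t_{\mu'}=\omega(P')\,w'$, where $w,w'\in W_\aff$.
Let $g\in\U^w$ and $g'\in\U^{w'}$.
For $X\in\B(P)$ and $X'\in\B(P')$, Theorem \ref{th:product} gives $gXX'g'\in\T(PP',\mu+\mu')$.
Hence $P(XX')=PP'$, and $XX'$ is totally nonnegative by Corollary \ref{cor:test}.
So the map is well defined.
It is injective by Lemma \ref{lem:unique}.

Let $Y\in\B(PP')$.
Then $gYg'\in\T(PP',\mu+\mu')$.
By Theorem \ref{th:product} and \eqref{eq:UB}, it equals $\tilde gX\cdot X'\tilde g'$ with $\tilde g\in\U^w$, $X\in\B(P)$, $X'\in\B(P')$ and $\tilde g'\in\U^{w'}$.
Two applications of Lemma \ref{lem:unique} give $Y=XX'$.
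\end{proof}

\begin{prop}\label{pr:whirl}
Let $\B_j(\ell)=\B(P)$, and put $u_j=\omega(P)\,t_{\varpi_j^\vee}\in W_\aff$.
There is a bijection $\B_j(\ell)\to\U^{u_j}$, $M\mapsto\widehat M$, such that $M^{-1}\widehat M$ takes values in $B$.
Every whirl satisfies $\chi_i(M)\ge0$ for $i\in I$, and $\chi_0(M)>0$.
\end{prop}
\begin{proof}
Take $\mu$ and $w$ as in \eqref{eq:UB}, and fix $g\in\U^w$.
For $Y\in\T(P,\mu)$ let $\widehat Y\in\T(1,\mu+\varpi_j^\vee)$ have the same zeros as $Y$ and the residues $r_{k,a}(Y)/P_k(a)$.
As in the proof of Theorem \ref{th:product}, the map $Y\mapsto\widehat Y$ is a bijection preserving $n_-$.
By \eqref{eq:h},
\[
Y^{-1}\widehat Y=n_+(Y)^{-1}\,(1-\ell z)^{\varpi_j^\vee}\,n_+(\widehat Y).
\]
This loop takes values in $B$ and has position $t_{\varpi_j^\vee}$.

Write $Y=g_1M$ according to \eqref{eq:UB}.
Write $\widehat Y=g_2F$ according to $\T(1,\mu+\varpi_j^\vee)=\U^w\,\U^{u_j}$.
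Then $\widehat Y=g_1\cdot MY^{-1}\widehat Y$.
The last factor has $P=1$ and position $u_j$, so $g_1=g_2$ by Lemma \ref{lem:unique}.
Hence $Y\mapsto\widehat Y$ restricts to a bijection $g\,\B_j(\ell)\to g\,\U^{u_j}$.
We put $\widehat M=F$.

By fact (d) every reduced word of $u_j$ ends with $s_0$.
Since $\chi_0$ vanishes on loops with values in $B$, we get $\chi_0(M)=\chi_0(\widehat M)>0$.
For $i\in I$ and any $g\in\U^w$ we have $\chi_i(gM)=B_i(gM)(0)=-\sum_ar_{i,a}/a\ge0$.
Let $g$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The loop $1$ is totally nonnegative by Theorem \ref{th:criterion}, and hence so is every element of $\U$.
Let $X$ and $X'$ be totally nonnegative.
By Proposition \ref{pr:strip} we have $X=gY$ and $X'=Y'g'$, with $g,g'\in\U$, $Y\in\B(P(X))$ and $Y'\in\B(P(X'))$.
So (i) follows from Proposition \ref{pr:BB}.
Part (ii) is Proposition \ref{pr:whirl}, since $\len u_j=\langle2\rho,\varpi_j^\vee\rangle$.

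For (iii), Proposition \ref{pr:strip} gives a unique factorization $X=Yg$ with $Y\in\B(P(X))$ and $g\in\U$.
Now apply Proposition \ref{pr:BB} repeatedly to $Y$.
\end{proof}

\subsection{Tropical $R$}
Let $a>0$ and $i\in I\cup\{0\}$, and let $M_1,\dots,M_L$ be whirls.
If their product has position $\omega$, then $s_i\omega=\omega s_{i'}$ for some $i'$.
So Theorem \ref{th:main} gives unique whirls $M_k'$, with the same nodes and levels, and a unique $a'>0$ such that
\begin{equation}\label{eq:action}
x_i(a)\,M_1\cdots M_L\,x_{i'}(-a')=M_1'\cdots M_L' .
\end{equation}
This is the form in which the geometric Kashiwara operators are realized in \cite{KOTY}.

\begin{corollary}\label{cor:R}
For all nodes $j,k$ and levels $\ell,m$, the equation $MN=N'M'$ defines a bijection
\[
R:\B_j(\ell)\times\B_k(m)\longrightarrow\B_k(m)\times\B_j(\ell),\qquad(M,N)\mapsto(N',M').
\]
It commutes with the operations \eqref{eq:action} and satisfies
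\[
R^2=\mathrm{id},\qquad R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}.
\]
\end{corollary}
\begin{proof}
The bijection comes from Proposition \ref{pr:BB}, used in both orders.
In each of the stated relations, the two sides are factorizations of one loop with the same sequence of nodes and levels.
They coincide by Theorem \ref{th:main} (iii).
\end{proof}

\section{Infinite products}\label{sec:ET}

\subsection{An estimate}
We let loops act on $V=\bigoplus_jV_j$.
Give $z$ the degree $\hh$, and give an operator of weight $\beta$ the degree $\langle\beta,\rho^\vee\rangle$.
Then every $e_i$, including $e_0$, has degree $1$.
A loop has the homogeneous expansion
\[
X=1+\sum_{m\ge1}X^{(m)},\qquad X^{(1)}=\sum_i\chi_i(X)e_i .
\]
On $\mathrm{End}(V)[z]$ we use the sum of the operator norms of the coefficients, which is submultiplicative.

For $t>0$ the automorphism
\[
\sigma_t(X)(z)=t^{\rho^\vee}X(t^{\hh}z)\,t^{-\rho^\vee}
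\]
multiplies $X^{(m)}$ by $t^m$.
It preserves $\U$, positions and total nonnegativity, and it multiplies levels by $t^{\hh}$.

\begin{lemma}\label{lem:bound}
There is a constant $C$, depending only on $G$, with the following properties.
\begin{itemize}
\item[(i)] A whirl $M$ of level $\ell$ satisfies $|\ell|^{1/\hh}\le C\chi(M)$.
\item[(ii)] A totally nonnegative $X$ satisfies $\|X^{(m)}\|\le(C\chi(X))^m$ for all $m$.
\item[(iii)] A sequence of whirls with bounded $\chi$ has a convergent subsequence. Its limit is a whirl if the levels have a nonzero limit, and lies in $\U$ if they tend to zero.
\end{itemize}
\end{lemma}
\begin{proof}
For a whirl $M$ the polynomial matrices $M_k=c_kM|_{V_k}$ have bounded degree, since $\pos M\in\Omega$.
Let $N(M)$ be the maximum of $|\ell|^{1/\hh}$ and the numbers $\|M_k^{(m)}\|^{1/m}$ with $k\in I$ and $m\ge1$.
Then $N(\sigma_tM)=tN(M)$.

By Lemma \ref{lem:closed}, a sequence of whirls with bounded $N$ has a subsequence, with a fixed node, converging to a totally nonnegative loop.
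If the levels tend to zero, the limit has $P=1$ and lies in $\U$ by Theorem \ref{th:main}.
Otherwise the Laurent expansions at $\infty$ converge too.
The double coset $\Iw\omega\Iw=\omega\Iw$ is closed for $\omega\in\Omega$, so the limit is a whirl.

Suppose $\chi/N$ is not bounded away from zero on whirls.
After scaling we obtain a sequence with $N=1$ and $\chi\to0$.
A limit has $\chi=0$, so it is not a whirl by Proposition \ref{pr:whirl}.
Hence the levels tend to zero and the limit is $1\in\U$.
This contradicts $N=1$.
We have proved $N\le C\chi$, which gives (i) and (iii).

Since $c_k$ is a fixed power of $1-\ell z$, it also gives (ii) for whirls, after enlarging $C$.
Part (ii) is clear for $x_i(a)$.
It passes to products, because $\prod_k(1-b_k\tau)^{-1}$ is bounded coefficientwise by $(1-\tau\sum_kb_k)^{-1}$ for $b_k\ge0$.
Now use Theorem \ref{th:main} (iii).
\end{proof}

For $E\in\overline{\U}$ the same argument, with exponentials in place of geometric series, gives $\|E^{(m)}\|\le(C\chi(E))^m/m!$.
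So such an $E$ is entire.

\begin{lemma}\label{lem:small}
Suppose that totally nonnegative loops $X_n$ converge to $E$, and that the largest absolute value of a level in $X_n$ tends to zero.
Then $E\in\overline{\U}$.
\end{lemma}
\begin{proof}
Factorize $X_n$ by Theorem \ref{th:main}.
We have $\chi(X_n)\le c$ for some $c$.
Fix $0<\delta<1$.
Replace each whirl $M$ with $\chi(M)\le\delta$ by $\prod_ix_i(\chi_i(M))$, which lies in $\U$ by Proposition \ref{pr:whirl}.
The two loops agree in degrees $0$ and $1$.
By Lemma \ref{lem:bound} (ii), one replacement changes $X_n^{(m)}$ by at most $C_{m,c}\,\chi(M)^2$, where $C_{m,c}$ depends only on $m$ and $c$.
All of them together change it by at most $C_{m,c}\,c\,\delta$.

At most $c/\delta$ whirls remain.
Along a subsequence their number is constant, and each of them converges to an element of $\U$ by Lemma \ref{lem:bound} (iii).
Replace them by their limits.
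For large $n$ we obtain elements of $\U$ that differ from $E$ in degree $m$ by at most $C_{m,c}\,c\,\delta+o(1)$.
Let $\delta$ tend to zero.
\end{proof}

\subsection{Proof of Theorem \ref{th:ET}}
Suppose $\sum_k\chi(M_k)<\infty$.
By Lemma \ref{lem:bound} (ii) the product in \eqref{eq:ET} converges.
So \eqref{eq:ET} is a limit of totally nonnegative rational loops.
Also $\sum_k|\ell_k|^{1/\hh}<\infty$ by Lemma \ref{lem:bound} (i).

Conversely, let $X_n\to X$ with $X_n$ totally nonnegative, and let $\chi(X_n)\le c$.
Write
\[
X_n=M_{n,1}M_{n,2}\cdots g_n,\qquad g_n\in\U,
\]
with the levels in decreasing order of absolute value.
Pad the list with factors $1$ of level zero.
Lemma \ref{lem:bound} (i) gives
\begin{equation}\label{eq:level}
|\ell_{n,k}|\le(Cc/k)^{\hh}.
\end{equation}
By a diagonal argument we may assume that $M_{n,k}\to M_k$ and $\ell_{n,k}\to\ell_k$ for every $k$.
The indices with $\ell_k\ne0$ form an initial segment.
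For these $M_k$ is a whirl, and $\sum_k\chi(M_k)\le c$.

Let $F$ be the product of these whirls and put $E=F^{-1}X$.
For $k$ in the segment, and for $k=0$, we have
\[
(M_1\cdots M_k)^{-1}X=\lim_nM_{n,k+1}M_{n,k+2}\cdots g_n .
\]
If the segment is finite, take its last $k$.
If it is infinite, let $k$ grow slowly with $n$ and use \eqref{eq:level}.
In both cases $E$ is a limit as in Lemma \ref{lem:small}.
So $E\in\overline{\U}$, and \eqref{eq:ET} holds.

Now fix $K>0$.
By Lemma \ref{lem:bound} (ii), a sufficiently late tail of the product is a holomorphic $G$-valued function on the disc $|z|<K$.
Let $Y$ be the product of the finitely many $M_k$ with $|\ell_k|>1/K$.
Each of the other whirls is holomorphic on the disc.
Hence $Y^{-1}X$ is holomorphic and $G$-valued there.
This proves the statement on meromorphy.
It also shows that $P(Y)$ is read off from the types of $X$ in the disc, so $X$ determines the multiset $\{(j_k,\ell_k)\}$.

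Finally, let $Y'$ arise in the same way from a second expression \eqref{eq:ET} with the same ordering.
Then $Y^{-1}Y'$ is regular in the disc.
It is regular at all other points of $\C$, since $Y$ and $Y'$ are.
Its position is $1$.
Therefore $Y=Y'$, and the factors of $Y$ and $Y'$ agree by Theorem \ref{th:main} (iii).
As $K$ is arbitrary, all the $M_k$ agree, and then so does $E$.
\qed

\appendix
\section{Proof of Proposition \ref{pr:theta}}\label{sec:app}

Choose long roots $\gamma_0=\alpha_{i_0},\gamma_1,\dots,\gamma_m=\theta$ such that
\[
\gamma_k=s_{i_k}\gamma_{k-1},\qquad\langle\alpha_{i_k},\gamma_{k-1}^\vee\rangle=-1\qquad(1\le k\le m).
\]
This is possible because $\theta$ is the only dominant long root.
Each step adds a simple coroot to $\gamma^\vee$, so $\len t_{\theta^\vee}=2m+2$.
Hence the word
\[
t_{\theta^\vee}=s_{i_m}\cdots s_{i_1}s_{i_0}s_{i_1}\cdots s_{i_m}\,s_0
\]
is reduced.
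Put $u^{(k)}=x_{i_{k+1}}(1)\cdots x_{i_m}(1)$ for $0\le k\le m$, and
\[
g_{-1}=u^{(0)}x_0(1),\qquad g_k=x_{i_k}(1)\,g_{k-1}\quad(0\le k\le m).
\]
Then $g_m\in\U^{t_{\theta^\vee}}$.
We shall show that $g_m\in\T(1,\theta^\vee)$.
Note that passing from $g_{k-1}$ to $g_k$ changes the covector $v_j^*g$ only for $j=i_k$.

\begin{lemma}\label{lem:lead}
We have $v_j^*g_{-1}=v_j^*u^{(0)}$.
For $0\le k\le m$ the polynomial $v_j^*g_k$ has degree $\langle\varpi_j,\gamma_k^\vee\rangle$, and its leading coefficient is a multiple of $v_j^*u^{(k)}$.
\end{lemma}
\begin{proof}
Put $w_{-1}=s_{i_1}\cdots s_{i_m}$ and $w_k=s_{i_k}w_{k-1}$.
Then $w_{-1}\theta=\gamma_0$, and $w_k\theta=-\gamma_k$ for $k\ge0$.
We have $g_k(0)\in B^-w_kU^-$, and $U^-$ centralizes $f_\theta$.
So, up to a nonzero scalar,
\[
v_j^*g_k=v_j^*\,w_k\exp(zf_\theta)\,b
\]
for some $b\in U^-$, where we have chosen a representative of $w_k$ in $G$.

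The covector $v_j^*w_k$ is the coordinate of the extremal weight $w_k^{-1}\varpi_j$.
For $k=-1$ this weight is at the top of its $\theta$-string, which proves the first claim.
For $k\ge0$ it is at the bottom of a string of length $\langle\varpi_j,\gamma_k^\vee\rangle$.
This gives the degree.
It also shows that the leading coefficients are the Pl\"ucker coordinates of a flag $F_k\in B^-\backslash G$, which lies in the Bruhat cell of
\[
w_ks_\theta=s_{i_{k+1}}\cdots s_{i_m}.
\]

Put $F_{-1}=B^-u^{(0)}$.
The flags $F_k$ and $F_{k-1}$ lie on one projective line of type $i_k$.
By induction this line passes through $B^-u^{(k)}$.
Since $s_{i_k}w_ks_\theta$ is longer than $w_ks_\theta$, only one point of the line lies in the cell of $w_ks_\theta$.
So $F_k=B^-u^{(k)}$.
\end{proof}

In particular $\deg A_j(g_k)=\langle\varpi_j,\gamma_k^\vee\rangle$, and $B_j(g_k)/A_j(g_k)$ tends to $\chi_j(u^{(k)})$ as $z\to\infty$.
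We prove by induction on $k\ge0$ that every $A_j(g_k)$ has simple zeros in $\Sigma_j$, with residues of sign $\veps_j$.
Only $j=i_k$ needs attention.
Let $A,B,C,D,\Pi$ be the polynomials of $g_{k-1}$ at this node.
Then $A_j(g_k)=A+C$ and $B_j(g_k)=B+D$, and \eqref{eq:det} gives
\begin{equation}\label{eq:step}
AD-BC=(A+C)D-(B+D)C=\Pi .
\end{equation}

Let $k=0$.
Then $A=\Pi=1$, and $C=cz$ with $c\neq0$.
We choose the sign of $f_\theta$ so that $c$ has the sign $\veps_{i_0}$.
At the zero $-1/c$ of $A+C$, \eqref{eq:step} gives $B+D=1$.
The residue is $1/c$, as required.

Let $k\ge1$, and assume $\veps_j=1$, replacing $z$ by $-z$ if necessary.
Put $d=\deg A$.
Since $\langle\alpha_j,\gamma_{k-1}^\vee\rangle=-1$, we have $\deg\Pi=2d+1$.
By induction the zeros of $\Pi$ are positive and those of $A$ are negative.
So $\Pi$ has a negative leading coefficient and $A$ a positive one.

By Lemma \ref{lem:lead} we have $\deg C=d+1$, and
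\[
\frac DC-\frac BA\longrightarrow\chi_j(u^{(k)})-\chi_j(u^{(k-1)})=-1\qquad(z\to\infty).
\]
Thus $\Pi\sim-AC$ by \eqref{eq:step}, and $C$ has a positive leading coefficient.
At a zero $w$ of $A$, the residue of $\phi=C/A$ is $-\Pi(w)/(r_{j,w}\dot A(w)^2)<0$.
Therefore
\[
\phi=\kappa z+\kappa'-\sum_w\frac{\kappa_w}{z-w},\qquad\kappa>0,\quad\kappa_w>0 .
\]

This function increases from $-\infty$ to $+\infty$ on each of the $d+1$ intervals into which the zeros of $A$ divide $\R$.
Since $\phi(0)=0$, the polynomial $A+C=A(1+\phi)$ has $d+1$ simple zeros, all negative.
At such a zero, \eqref{eq:step} gives $B+D=\Pi/A$, and the derivative of $A+C$ is $A\dot\phi$.
So the residue of $(B+D)/(A+C)$ is $\Pi/(A^2\dot\phi)>0$.
This finishes the induction, and the case $k=m$ is the proposition.
\qed

\begin{thebibliography}{KNO2}

\bibitem[ASW]{ASW} M.~Aissen, I.~J.~Schoenberg and A.~M.~Whitney,
{\em On the generating functions of totally positive sequences I},
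J. Analyse Math. {\bf 2} (1952), 93--103.

\bibitem[BK]{BK} A.~Berenstein and D.~Kazhdan,
{\em Geometric and unipotent crystals},
Geom. Funct. Anal., Special Volume (2000), Part I, 188--236.

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima,
{\em Coulomb branches of 3d $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian},
Adv. Theor. Math. Phys. {\bf 23} (2019), 75--166.

\bibitem[D]{Dec}
{\em Decoration functions for affine geometric crystals associated to cominuscule representations},
preprint (2026), arXiv:2612.08517.

\bibitem[E]{E} A.~Edrei,
{\em On the generating functions of totally positive sequences II},
J. Analyse Math. {\bf 2} (1952), 104--109.

\bibitem[FKMM]{FKMM} M.~Finkelberg, A.~Kuznetsov, N.~Markarian and I.~Mirkovi\'c,
{\em A note on a symplectic structure on the space of $G$-monopoles},
Comm. Math. Phys. {\bf 201} (1999), 411--421.

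\bibitem[FKR]{FKR} M.~Finkelberg, A.~Kuznetsov and L.~Rybnikov (with an appendix by G.~Dobrovolska),
{\em Towards a cluster structure on trigonometric zastava},
Selecta Math. {\bf 24} (2018), 187--225.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky,
{\em Double Bruhat cells and total positivity},
J. Amer. Math. Soc. {\bf 12} (1999), 335--380.

\bibitem[F]{Fr} G.~Frieden,
{\em The geometric $R$-matrix for affine crystals of type $A$},
Adv. Math. {\bf 391} (2021), 107896.

\bibitem[GKLO]{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev and S.~Oblezin,
{\em On a class of representations of the Yangian and moduli space of monopoles},
Comm. Math. Phys. {\bf 260} (2005), 511--525.

\bibitem[IM]{IM} N.~Iwahori and H.~Matsumoto,
{\em On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups},
Publ. Math. IH\'ES {\bf 25} (1965), 5--48.

\bibitem[KNO1]{KNO1} M.~Kashiwara, T.~Nakashima and M.~Okado,
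{\em Affine geometric crystals and limit of perfect crystals},
Trans. Amer. Math. Soc. {\bf 360} (2008), 3645--3686.

\bibitem[KNO2]{KNO2} M.~Kashiwara, T.~Nakashima and M.~Okado,
{\em Tropical $R$ maps and affine geometric crystals},
Represent. Theory {\bf 14} (2010), 446--509.

\bibitem[KOTY]{KOTY} A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
{\em Geometric crystal and tropical $R$ for $D^{(1)}_n$},
Int. Math. Res. Not. {\bf 2003}, no.~48, 2565--2620.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy,
{\em Total positivity in loop groups I: whirls and curls},
Adv. Math. {\bf 230} (2012), 1222--1271.

\bibitem[Lo]{Lo} C.~Loewner,
{\em On totally positive matrices},
Math. Z. {\bf 63} (1955), 338--340.

\bibitem[L1]{L1} G.~Lusztig,
{\em Total positivity in reductive groups},
in: Lie theory and geometry, Progr. Math. {\bf 123}, Birkh\"auser, 1994, 531--568.

\bibitem[L2]{L2} G.~Lusztig,
{\em Total positivity in reductive groups II},
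Bull. Inst. Math. Acad. Sin. (N.S.) {\bf 14} (2019), 403--459.

\bibitem[N]{N} E.~M.~Nikishin,
{\em On simultaneous Pad\'e approximants},
Mat. Sb. {\bf 113} (1980), 499--519.

\bibitem[T]{T} E.~Thoma,
{\em Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe},
Math. Z. {\bf 85} (1964), 40--61.

\bibitem[W]{Wh} A.~M.~Whitney,
{\em A reduction theorem for totally positive matrices},
J. Analyse Math. {\bf 2} (1952), 88--92.

\bibitem[Y]{Y} Y.~Yamada,
{\em A birational representation of Weyl group, combinatorial $R$-matrix and discrete Toda equation},
in: Physics and combinatorics 2000, World Scientific, 2001, 305--319.

\end{thebibliography}

\end{document}
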